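# A short proof of the comparison of skein and cluster algebras for $\mathfrak{sp}_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishibashi and Yuasa proved that the integral, boundary-localized $\mathfrak{sp}_4$-skein algebra of an unpunctured surface lies in a quantum upper cluster algebra, and in the quantum cluster algebra if there are at least two special points. We give a shorter proof, which includes the Ore property and the construction of the quantum seeds. One local computation yields both the exchange relations and a generating set. The case of one special point follows by adding a second point.

## 1. Introduction

The moduli space of decorated twisted $G$-local systems on a marked surface can be quantized by skein theory or by cluster theory. Muller [Mul] identified the two quantizations for $\mathfrak{sl}_2$. Ishibashi and Yuasa compared them for $\mathfrak{sl}_3$ and then for $\mathfrak{sp}_4$ [IY], using Kuperberg's webs [Kup] and the seeds of Goncharov–Shen [GS]. This paper concerns the $\mathfrak{sp}_4$ theorem.

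### 1.1. Comparison of skein and cluster algebras

Put $\mathbb Z_q=\mathbb Z[q^{\pm1/2}]$ and $\mathcal R=\mathbb Z_q[1/[2]]$, where $[n]=(q^n-q^{-n})/(q-q^{-1})$. Let $\mathscr S$ be the clasped $\mathfrak{sp}_4$-skein algebra of $\Sigma$ over $\mathcal R$. Write $\mathscr S^{\mathbb Z_q}[\partial^{-1}]$ for its $\mathbb Z_q$-form with the boundary webs inverted.

**Theorem 1** (Ishibashi–Yuasa). *Let $\Sigma$ be a connected triangulable unpunctured marked surface. Then $\mathscr S$ is an Ore domain. The web clusters of decorated triangulations form mutation-equivalent quantum seeds of $\operatorname{Frac}\mathscr S$. The resulting quantum cluster algebra and upper cluster algebra $\mathscr A\subset\mathscr U$ over $\mathbb Z_q$ satisfy:*

1. *$\mathscr S^{\mathbb Z_q}[\partial^{-1}]\subset\mathscr U$.*
2. *$\mathscr S^{\mathbb Z_q}[\partial^{-1}]\subset\mathscr A$ if $\Sigma$ has at least two special points.*
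3. *These inclusions commute with the mapping class group. They match the mirror-reflection with the bar-involution, and the endpoint grading with the ensemble grading.*

We take definitions from [IY], but no results. Besides standard facts on quantum groups, we quote only the theorems of Kuperberg and Bodish on planar webs (Theorem 2.1) and the foundations of quantum cluster algebras [BZ]. There are four simplifications.

- The Ore property comes from a leading-term argument on a disk. This replaces the confluence check, the classification of webs on a triangle, and the stated skein algebra imported from a companion paper.
- One Ptolemy relation (Lemma 3.2) gives all the exchange relations. It also shows at once that the Wilson lines across a quadrilateral are cluster variables.
- Generation needs no cutting or sticking formula for type 2 edges, and no proof that the span of basis webs is closed under products.
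- Part (1) follows from part (2) by a centralizer argument. We never cut a web along a triangulation, and we do not check upper bounds.

### 1.2. Earlier work

The web clusters, the stated ends and the reduction to descending curves come from [IY]. So do the cancellation of $1/[2]$ in Theorem 3.5 and the use of degrees in Proposition 5.2. Formula (3.3) is a weak form of their type 1 sticking trick. Generation by simple Wilson lines through their multiplicativity is due to Ishibashi–Oya–Shen [IOS] at $q=1$. Lemma 3.2 is a web form of the Fomin–Zelevinsky determinantal identity [FZ], quantized in [BZ]. Our shuffles are double reduced words, used as in [FG, GS].

Filtrations were used to prove domain properties in [PS, BFR]. Ishibashi–Oya [IO] recently proved the Ore property and an analogue of (2) for quantum configuration spaces of any simple group. Their results concern disks and are over a field. For $SL_n$ see [HW, CHW]. Attaching a triangle to a boundary interval is a device of Lê–Yu [LY].

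**Organization of the paper.** Section 2 recalls $\mathscr S$ and proves the Ore property. Section 3 contains the local computation and the generating set. Section 4 fixes the cluster conventions. Section 5 constructs the seeds and proves the inclusions.

**Notation on marked surfaces.** The surface $\Sigma$ is compact and oriented. The finite set $\mathbb M\subset\partial\Sigma$ of *special points* meets every boundary component, and it divides $\partial\Sigma$ into *boundary intervals*. Disks with at most two special points are excluded. A *decorated triangulation* is an ideal triangulation with a chosen corner and a sign in each triangle. Since there are no punctures, adjacent sides of a triangle or quadrilateral in a triangulation are distinct edges.

## 2. The $\mathfrak{sp}_4$-skein algebra

Let $\mathsf P$ be the weight lattice, with dominance order $\preceq$ and form $(\varpi_s,\varpi_t)=\min(s,t)$. The simple roots $\alpha_1=2\varpi_1-\varpi_2$ and $\alpha_2=2\varpi_2-2\varpi_1$ satisfy $(\alpha_s,\varpi_t)=s\delta_{st}$.

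### 2.1. The skein relations

A *web* is a framed graph in $\Sigma\times(0,1)$, up to isotopy, with edges of types 1 and 2. Its inner vertices are trivalent of type $(1,1,2)$. Its ends lie over $\mathbb M$ at distinct heights. We read local diagrams upward, as morphisms between words in the letters $1,2$, and use this notation:

- $\cap$ and $\cup$ are caps and cups, and $U=\cup\cap$.
- $\nu$ is any of the vertices $11\to2$, $12\to1$, $21\to1$. The vertex $2\to11$ is $Y$, and $I=Y\nu\colon 11\to11$.
- The H-shaped webs with a horizontal type 1 edge are $h\colon22\to11$, $h^\vee\colon11\to22$, and the *switches* $12\to21$, $21\to12$.
- $\beta$ is the crossing whose overpass runs from lower left to upper right.

Kuperberg's planar relations are as follows. Circles of types 1 and 2 equal $-[2][6]/[3]$ and $[5][6]/([2][3])$. We have $\cap Y=0$ and $\nu Y=-[2]$. A triangle of type 1 edges is zero. The *crossroad* $I-U/[2]$ is invariant under a quarter turn. Crossings are resolved by

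$$\beta^{\pm1}=q^{\pm1}\,\mathrm{id}+\frac{q^{\mp2}}{[2]}U+I\qquad\text{on }11,\tag{2.1}$$

$$\beta^{\pm1}=q^{\pm1}G_++q^{\mp1}G_-\qquad\text{on }12\text{ and }21,\tag{2.2}$$

$$\beta^{\pm1}=q^{\pm2}\,\mathrm{id}+q^{\mp2}U+h^\vee h\qquad\text{on }22.\tag{2.3}$$

In $G_\pm$ the type 2 strand is cut, and its two loose ends are attached to the type 1 strand in the two possible orders. The web $G_+$ is the switch. On $11$ it follows that

$$\beta-\beta^{-1}=(q-q^{-1})(\mathrm{id}-U),\qquad \beta Y=-q^{-1}Y,\qquad \beta\cup=-q^{-5}\cup,\tag{2.4}$$

and that the crossroad equals $\beta-q\,\mathrm{id}-q^{-1}U$.

At a special point, exchanging the heights of two consecutive ends of types $s,t$ costs $q^{\pm\min(s,t)}$. A diagram without heights at its ends denotes the symmetric normalization ("simultaneous crossing") of [IY]. The product is then

$$GG'=q^{\Pi(G,G')/2}\,(G\text{ laid over }G').\tag{2.5}$$

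Here $\Pi(G,G')$ is the sum of $\pm(\varpi_s,\varpi_t)$ over pairs consisting of an end of $G$ and an end of $G'$ at the same point. The sign is $+$ when the end of $G'$ lies counterclockwise from that of $G$.

Call $\cap,\nu,h$ the *lowering webs*. The clasped relations concern two adjacent ends at a special point:

- **(C1)** A diagram with a lowering web attached to them is zero.
- **(C2)** A switch attached to them can be deleted, which exchanges their types.

These relations define $\mathscr S$. They imply that a crossing of two adjacent ends can be removed at the cost of a power of $q$.

The *endpoint degree* $\deg_pG$ is the sum of the $\varpi_s$ over the ends of $G$ at $p$. The *mirror-reflection* $\dagger$ reverses heights and inverts $q^{1/2}$. It is an anti-involution that fixes every *flat* (crossing-free) diagram. Reflecting a local picture in a line and inverting $q^{1/2}$ also preserves the relations.

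For an ideal arc $E$, let $E_s$ be the type $s$ arc along it. If $E$ is a boundary interval, $E_s$ is a *boundary web*, and it $q$-commutes with every diagram.

A type 2 edge is a *leg* if it joins a vertex to a special point, and a *rung* if it joins two vertices. Let $\mathscr T$ be the $\mathbb Z_q$-span of all diagrams without rungs, crossings being allowed. It is a subalgebra. It spans $\mathscr S$ over $\mathcal R$, because a rung can be shrunk to a copy of $I$ and removed by (2.1).

The form $\mathscr S^{\mathbb Z_q}$ is defined as the $\mathbb Z_q$-span of the *basis webs*, which are certain diagrams with crossroads and no rungs. The formula for the crossroad gives

$$\mathscr S^{\mathbb Z_q}\subset\mathscr T.\tag{2.6}$$

We prove the inclusions for $\mathscr T$.

We write $\doteq$ for equality after multiplying each summand by a power of $q^{1/2}$. We write $\approx$ if signs are allowed as well.

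### 2.2. Planar webs

For a word $X=s_1\cdots s_k$, put $|X|=\sum\varpi_{s_i}$ and $V_X=\bigotimes V(\varpi_{s_i})$, a $U_q(\mathfrak{sp}_4)$-module over $\mathbb C(q^{1/2})$. Let $\mathrm{pr}_X\colon V_X\to V(|X|)$ be the projection that preserves highest weight vectors.

A flat diagram in a disk, with crossroads and no rungs, is *non-elliptic* if its inner faces have at least four sides. Suppose its boundary word is divided into *clasps* $X_1,\dots,X_n$. A *cut path* for $X_i$ separates $X_i$ from the other clasps and may bisect crossroads. Its weight is the sum of $\varpi_s$ for each type $s$ edge met and $\varpi_2$ for each crossroad met. The diagram is *non-convex* if every cut path for every $X_i$ has weight $\succeq|X_i|$.

**Theorem 2.1.**

1. ([Kup, §§4–6]; see [Bod] for this normalization.) *There is a monoidal functor $\Phi$ from planar webs to modules with $\Phi(X)=V_X$. The non-elliptic webs with given boundary are finite in number and span the planar webs over $\mathcal R$. The vectors $(\bigotimes_i\mathrm{pr}_{X_i})\Phi(G)$, for $G$ non-elliptic and non-convex, are linearly independent.*
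2. ([Bod].) *Over any field in which $[2]\ne0$, the planar webs $X\to X'$ are spanned by double ladders. Each is a composite $X\to Z\to X'$, where $X\to Z$ and the upside-down image of $Z\to X'$ are composed of switches and lowering webs.*

By Nakayama's lemma, (2) also holds over $\mathcal R$. Lowering webs strictly lower the weight of a word. Hence:

$(\ast)$ *If $|X'|\not\succeq|X|$, every planar web $X\to X'$ is an $\mathcal R$-combination of webs that begin with some switches followed by a lowering web.*

The functor $\Phi$ sends $\beta$ to the $R$-matrix braiding. Indeed, both act by $q,-q^{-1},-q^{-5}$ on the three summands of $V_{11}$, and the other crossings are determined by sliding past a vertex.

### 2.3. The Ore property

**Theorem 2.2.** *The algebra $\mathscr S$ is a free $\mathcal R$-module and an Ore domain. The arcs $E_s$ are nonzero.*

*Proof.* Widen each special point to a short segment. Cut $\Sigma$ into a disk along disjoint arcs ending on boundary intervals. The disk has $n$ clasps: one for each special point and two for each cut. A diagram $G$ transverse to the cuts becomes a web $\emptyset\to X_1\cdots X_n$. Define its *weight* to be $(|X_1|,\dots,|X_n|)$ and its *symbol* to be $\sigma(G)=(\bigotimes\mathrm{pr}_{X_i})\Phi(G)$.

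Let $\ell(\varpi_1)=3$ and $\ell(\varpi_2)=4$, so that $\ell(\alpha_s)>0$. Order $\mathsf P^n$ first by the total value of $\ell$, and then lexicographically, using an additive total order on $\mathsf P$ that refines $\preceq$. Let $F_\lambda$ and $F_{<\lambda}$ be the spans in $\mathscr S$ of the diagrams of weight $\le\lambda$ and $<\lambda$. This is an algebra filtration.

*(a) The quotient $F_\lambda/F_{<\lambda}$ is spanned by diagrams with fixed boundary words that are non-elliptic and non-convex in the disk.*

Sort the word on each cut by inserting a braid and its inverse. Sort the word at each special point by inserting a braid. Now expand into non-elliptic webs in the disk.

Suppose one of them has a cut path for $X_i$ of weight $\not\succeq|X_i|$. Replace the crossroads on that path by $I-U/[2]$ and apply $(\ast)$. If $X_i$ is at a special point, the result is zero by (C1) and (C2). If $X_i$ is on a cut, slide the switches and the lowering web across the cut. The result lies in $F_{<\lambda}$.

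*(b) Let $x$ be a combination of diagrams of weight $\lambda$ with the same boundary words. If $\sigma(x)\neq0$, then $x\notin F_{<\lambda}$.*

The two copies of a cut carry a word $X$ and its reverse $\bar X$. Nested caps give a perfect invariant pairing $\cap$ between $V_X$ and $V_{\bar X}$. Apply to $\Phi(G)$ the map $\mathrm{pr}_X$ at each special point, and at each cut the matrix coefficient map
$$V_X\otimes V_{\bar X}\to U_q(\mathfrak{sp}_4)^*,\qquad v\otimes v'\mapsto\bigl(u\mapsto\cap(uv\otimes v')\bigr).$$

Sliding a piece of $G$ across a cut does not change the result, since that piece acts as an intertwiner. Relation (C1) holds for weight reasons. Relation (C2) holds by (2.2), since $\beta$ acts on the product of highest weight vectors as $q$ times the flip. We thus get a linear map on $\mathscr S$.

By the Peter–Weyl theorem, the matrix coefficients span $\bigoplus_\kappa V(\kappa)\otimes V(\kappa)$. The component of our map indexed by $\lambda$ kills $F_{<\lambda}$ and sends $x$ to a nonzero multiple of $\sigma(x)$. This proves (b).

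*(c) If $x,x'$ are as in (b) with nonzero symbols, then $\sigma(xx')\ne0$.*

Up to a power of $q^{1/2}$, we obtain $\sigma(xx')$ from $\sigma(x)\otimes\sigma(x')$ in two stages. First braid the $j$-th factor of $\sigma(x')$ past the $i$-th factor of $\sigma(x)$ for all $i>j$. Then apply the projections $V(\lambda_i)\otimes V(\lambda_i')\to V(\lambda_i+\lambda_i')$.

On weight vectors, the braiding is a power of $q$ times the flip, plus terms that lower the weight in position $j$ and raise it in position $i$. Therefore the highest $\mathsf P^n$-weight components $v,v'$ of $\sigma(x),\sigma(x')$ contribute a component of $\sigma(xx')$ equal to the projection of $v\otimes v'$, up to a power of $q^{1/2}$. (With the opposite convention for the $R$-matrix, take lowest components.)

This projection is nonzero. Regard $v,v'$ as vectors in simple $U_q(\mathfrak{sp}_4^{\oplus n})$-modules. For a raising generator $e$, take $a,a'$ maximal with $e^av\neq0$ and $e^{a'}v'\ne0$. Then $e^{a+a'}(v\otimes v')$ is a nonzero multiple of $e^av\otimes e^{a'}v'$. Repeating this, we reach the product of the highest weight vectors, which the projection does not kill. This proves (c).

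By (a), (b) and Theorem 2.1(1), the module $F_\lambda/F_{<\lambda}$ is free, and $\sigma$ is injective on it. So $\mathscr S$ is free, and by (c) it is a domain.

Let $F^d$ be the span of the diagrams with total $\ell$ at most $d$. Its rank $r_d$ is polynomially bounded, by Weyl's dimension formula. Given nonzero $a,b\in F^d$, choose $k$ with $r_{k+d}<2r_k$. Then $aF^k\cap bF^k\neq0$. This is one Ore condition, and $\dagger$ gives the other.

Finally, an ideal arc in minimal position is cut into disjoint chords between distinct clasps. That diagram is non-elliptic and non-convex, so $E_s\ne0$ by (b). ∎

Put $\mathcal F=\operatorname{Frac}\mathscr S$. The anti-involution $\dagger$ extends to $\mathcal F$.

## 3. Local relations and generators

### 3.1. States and the Ptolemy relation

Draw an ideal arc $E$ horizontally, with left end $p$ and right end $r$. A *state* is one of the following flat diagrams in the collar above $E$, each with one free end. Let $x_1,y_1$ be the edges of types 1 and 2 ending at $p$, and let $x_4,y_4$ be those ending at $r$. Put
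$$x_2=\nu(y_1\otimes x_4),\quad x_3=\nu(x_1\otimes y_4),\quad y_2=\nu(x_1\otimes x_3),\quad y_3=\nu(x_2\otimes x_4).$$
The free end has type 1 for $x_i$ and type 2 for $y_i$.

Here $z\otimes z'$ is the flat juxtaposition, defined when $z$ meets only $p$ or $z'$ meets only $r$. For arbitrary states, $z*z'$ denotes $z$ laid over $z'$, with the free end of $z$ on the left.

Two *chains* lead from the pair $(x_1,y_1)$ to the pair $(x_4,y_4)$. Each *step* $z\to z'$ changes one member of the pair. Its type is the type of $z$. The table also lists the unchanged member $\hat z$ and a coefficient $c$.

| chain $+$ | $\hat z$ | $c$ | chain $-$ | $\hat z$ | $c$ |
|---|---|---|---|---|---|
| $x_1\to x_2$ | $y_1$ | $E_1$ | $y_1\to y_2$ | $x_1$ | $E_2$ |
| $y_1\to y_3$ | $x_2$ | $1$ | $x_1\to x_3$ | $y_2$ | $1$ |
| $x_2\to x_4$ | $y_3$ | $1$ | $y_2\to y_4$ | $x_3$ | $1$ |
| $y_3\to y_4$ | $x_4$ | $E_2$ | $x_3\to x_4$ | $y_4$ | $E_1$ |

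Left–right reflection sends each chain to the other one read backward.

**Lemma 3.1.** *Every step satisfies $\cap(z\otimes z')=0$. Moreover, $\nu(z\otimes z')\doteq c\,\hat z$ in type 1, and $h(z\otimes z')\doteq c\,\hat z*\hat z$ in type 2.*

*Proof.* By reflection and $\dagger$, it suffices to treat the chain $+$. Capping its four steps attaches $\nu$ to $p$, $h$ to $p$, $\nu$ to $r$ and $\nu$ to $r$, respectively. So the caps vanish by (C1).

The formula for the first step is (C2) at $p$. For the third step it is the definition of $y_3$. For the other two, (2.1) gives
$$Yy_3=I(x_2\otimes x_4)=\beta^{-1}(x_2\otimes x_4)-q^{-1}x_2\otimes x_4\doteq x_4*x_2-x_2\otimes x_4 .$$

To get $h(y_1\otimes y_3)$, attach $y_1$ to the left free end of $Yy_3$. The first term becomes $x_2*x_2$. The second vanishes, since it has $h$ attached to $p$.

To get $h(y_3\otimes y_4)$, attach $y_4$ to the right free end. The second term vanishes, since it has $\nu$ attached to $r$. The first becomes $E_2\,x_4*x_4$, because (C2) at $r$ gives
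$$\nu(x_2\otimes y_4)\doteq E_2\,x_4.\tag{3.1}$$
∎

Consider a quadrilateral in $\Sigma$ with embedded interior, bottom side $E$ and top side $E'$. Its right side may be collapsed to a point. Define the states on $E'$ by reflecting the pictures above in a horizontal line. For states $z$ on $E$ and $w$ on $E'$ of the same type, let $\langle z,w\rangle$ be the flat web obtained by joining their free ends.

**Lemma 3.2** (Ptolemy relation). *Let $z\to z'$ on $E$ and $w\to w'$ on $E'$ be steps of the same type $s$, with coefficients $c,c'$. Then*
$$\langle z,w'\rangle\langle z',w\rangle\doteq\langle z,w\rangle\langle z',w'\rangle+cc'\langle\hat z,\hat w\rangle^s.$$
*If the last term is nonzero, so is the left side.*

*Proof.* The left side is a single crossing $\beta$ between $z\otimes z'$ and $w\otimes w'$. Resolve it by (2.1) or (2.3). By Lemma 3.1, the term $U$ vanishes, and the term $I$ or $h^\vee h$ gives $cc'\langle\hat z,\hat w\rangle^s$.

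More precisely, the left side is a power of $q^{1/2}$ times $q^sG+G'$, where $G,G'$ are flat and $G'$ is the last term. If this is zero, applying $\dagger$ gives $q^{-s}G+G'=0$ as well. Hence $G'=0$. ∎

### 3.2. Descending arcs

A *descending arc* is a type 1 arc in $\Sigma\times(0,1)$ along which the height strictly decreases, together with any number of horizontal legs. After shrinking the legs, it determines a sequence of paths between consecutive special points.

**Lemma 3.3.** *Up to $\approx$, a descending arc depends only on the homotopy classes of these paths. The same holds for arcs with free ends held fixed.*

*Proof.* A half twist at a vertex costs a unit of $\mathbb Z_q$ by (2.4). So we may assume that the two arcs agree near their ends and legs. Each remaining segment is the graph of a map from its own interval of heights to $\Sigma$. A homotopy of such maps is an isotopy of their graphs. The framings may differ by curls, which cost units by (2.4). ∎

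**Lemma 3.4.** *In the collar of a boundary interval $E$,*
$$E_1\cdot Yy_1\approx x_1*x_2+x_2*x_1,\tag{3.2}$$
$$E_1E_2\cdot\cup\approx E_2\,x_1*x_4+x_2*x_3+x_3*x_2+E_2\,x_4*x_1,\tag{3.3}$$
*where $\cup$ has type 1. Both formulas also hold with the right strand laid over the left one.*

*Proof.* Lemma 3.1 and (2.1) give
$$E_1\cdot Yy_1\doteq I(x_1\otimes x_2)=(\beta^{-1}-q^{-1})(x_1\otimes x_2),$$
which is (3.2).

For (3.3), push the cup over $E_2$ and resolve only the right-hand crossing, by (2.2). We get two arcs that descend from the left free end to the right one. One has a leg to $p$ followed by a leg to $r$, and the other has them in the opposite order.

Multiply the first arc by $E_1$ and apply (3.2) at its first leg. The upper piece is $x_1$ or $x_2$. By Lemma 3.3 and (3.1), the lower piece is $E_2x_4$ or $x_3$ respectively, up to a unit. The second arc gives the other two terms, with $p$ and $r$ exchanged. The last assertion follows by applying $\dagger$. ∎

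### 3.3. A generating set

A *Wilson line* is a descending arc that starts with a state $x_i$ on a boundary interval, follows a path $\gamma$, and ends with a state $x_j$ on a boundary interval. It is *simple* if $\gamma$ is a simple arc and the two intervals are distinct.

**Theorem 3.5.** *If $|\mathbb M|\geq2$, then $\mathscr T$ lies in the $\mathbb Z_q$-algebra generated by the simple Wilson lines, the boundary webs and the inverses of the boundary webs.*

*Proof.* Let $G$ be a diagram without rungs. We may multiply it by boundary webs.

*Step 1: type 2 arcs and loops.* Let $C$ be such a component. Multiply by a boundary web $E_1$, push a finger of $E_1$ over $C$, and resolve one of the crossings with $C$ by (2.2). If $C$ is an arc, it becomes two legs.

If $C$ is a loop, it becomes a rung in each of two terms, whose coefficients are $q$ and $q^{-1}$. Shrink the rung and substitute $I=\beta-q\,\mathrm{id}-q^{-2}U/[2]$. In both terms $U$ erases the rung, so it yields the same diagram. The total coefficient of that diagram is
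$$-(q+q^{-1})q^{-2}/[2]=-q^{-2}\in\mathbb Z_q .$$
By induction on the number of such components, we may assume that every type 2 edge is a leg.

*Step 2: descending curves.* Shrink the legs until they have no crossings. Order and orient the type 1 curves. On each loop, choose a base point that can be joined to a boundary interval without crossing that loop or its legs.

By (2.4), crossings can be changed modulo diagrams with fewer crossings. By induction we may therefore assume that $G$ is a product of curves, each descending from its initial point or base point. Treat each factor separately. For a loop, pull its base point to the boundary interval and apply (3.3), with the starting strand on top. This turns it into descending arcs with states at both ends.

*Step 3: legs.* At each leg that is not part of a state, apply (3.2) in a thin interval of heights, with the incoming strand on top. This writes each arc in terms of products of Wilson lines. Here an end at a special point counts as a state $x_1$.

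*Step 4: paths.* Suppose that $\gamma$ is homotopic to a product $\gamma_1\gamma_2$ of paths between boundary intervals. By Lemma 3.3, a Wilson line along $\gamma$ may be made to visit the intermediate interval. Then (3.3) expresses it through products of Wilson lines along $\gamma_1$ and $\gamma_2$.

Since $\Sigma$ is a disk with bands, every path between boundary intervals is homotopic to a product of simple arcs. Suppose a simple arc $\gamma$ has both ends on $E$. Join another boundary interval to $\gamma$ by a simple arc $\delta$ meeting $\gamma$ only at its last point. This point divides $\gamma$ into $\gamma'\gamma''$, and $\gamma\simeq(\gamma'\delta^{-1})(\delta\gamma'')$. Both factors are simple and join distinct intervals. ∎

## 4. Quantum cluster algebras

### 4.1. Quantum seeds

We follow [BZ]. A *quantum seed* consists of elements $A_i$ of a skew-field, weights $d_i$, a set of unfrozen indices, and a matrix $(\varepsilon_{ij})$. The matrix $(\varepsilon_{ij}/d_i)$ is skew-symmetric, and $\varepsilon_{ij}$ is an integer unless both indices are frozen. We require that:

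- $A_iA_j=q^{\Pi(A_i,A_j)}A_jA_i$ for integers $\Pi(A_i,A_j)$;
- the Laurent monomials in the $A_i$ are linearly independent over $\mathbb Z_q$;
- for unfrozen $k$, the monomial $X_k=\prod_jA_j^{\varepsilon_{kj}}$ satisfies $\Pi(X_k,A_j)=2d_k\delta_{kj}$.

Write $X_k=P/N$ with coprime monomials $P,N$. The mutation at $k$ replaces $A_k$ by $[A_k^{-1}P]+[A_k^{-1}N]$, where brackets denote the Weyl normalization.

To describe the mutation of $\varepsilon$, encode it in the 2-form $\Omega=\sum_{i<j}d_i^{-1}\varepsilon_{ij}\,A_i\wedge A_j$. The symbol $\wedge$ is alternating and satisfies $ab\wedge c=a\wedge c+b\wedge c$. The matrix mutation rule then reads
$$\frac1{d_k}A_k\wedge\frac PN+\Omega_0\ \longmapsto\ \frac1{d_k}\Bigl(A_k'\wedge\frac NP+N\wedge P\Bigr)+\Omega_0,\tag{4.1}$$
where $\Omega_0$ does not involve $A_k$.

Mutation is an involution on quantum seeds. The algebra $\mathscr A$ is generated over $\mathbb Z_q$ by the variables of all seeds in a mutation class and the inverses of the frozen ones. The algebra $\mathscr U$ is the intersection of the quantum tori of these seeds. The quantum Laurent phenomenon [BZ, §5] states that $\mathscr A\subset\mathscr U$. The *bar-involution* is the anti-involution that inverts $q^{1/2}$ and fixes the $A_i$.

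### 4.2. The quivers of decorated triangulations

Let a triangle have corners $m,p,r$ in counterclockwise order, with $m$ the chosen corner. Place vertices $1,2$ inside it, $3,4$ on $mp$, $5,6$ on $pr$, and $7,8$ on $rm$. Odd vertices have weight 1 and even vertices have weight 2. The quivers for the two signs are:

- $Q_+$: $\ 7\to1\to3$, $\ 8\to2\to4$, $\ 4\to1\to2\to7$, $\ 3\to5\to1$, $\ 2\to6\to8$, with half-arrows $3\to4$, $\ 7\to8$, $\ 6\to5$.
- $Q_-$: $\ 7\to1\to3$, $\ 8\to2\to4$, $\ 3\to2\to1\to8$, $\ 4\to6\to2$, $\ 1\to5\to7$, with half-arrows $4\to3$, $\ 8\to7$, $\ 5\to6$.

An arrow $i\to j$ contributes $A_i\wedge A_j/\gcd(d_i,d_j)$ to $\Omega$, and a half-arrow contributes half of that. The form of a decorated triangulation is the sum over its triangles. Vertices on $\partial\Sigma$ are frozen.

By (4.1), mutating $Q_+$ at 1 gives $Q_-$ with the labels $(3,\dots,8)$ replaced by $(5,6,7,8,3,4)$. Mutating at 2 gives $Q_-$ with them replaced by $(7,8,3,4,5,6)$. In terms of decorations,
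$$\mu_1\colon(m,+)\leftrightarrow(p,-),\qquad\mu_2\colon(m,+)\leftrightarrow(r,-).\tag{4.2}$$
These moves connect all six decorations of a triangle.

The *ensemble grading* by $\mathsf P^{\mathbb M}$ is determined by the degrees in one such seed. An edge vertex of weight $s$ has degree $\varpi_s$ at each end of its edge. In $Q_+$, the vertices 1 and 2 have degrees $(\varpi_1,\varpi_2,\varpi_1)$ and $(\varpi_2,\varpi_2,2\varpi_1)$ at $(m,p,r)$. In $Q_-$, exchange $p$ and $r$.

## 5. Quantum cluster algebras and skein algebras

### 5.1. Realization of the quantum seeds

For a corner $o$ of a triangle, define two flat webs in the triangle.

- The tripod $t_o$ has a leg to $o$ and type 1 edges to the other two corners.
- The web $f_o$ is a type 1 arc from $o$ to $o$ with one leg to each other corner.

The *web cluster* of a decorated triangulation assigns $E_s$ to the weight $s$ vertex on an edge $E$. In a triangle it assigns $(A_1,A_2)=(t_p,f_r)$ for the sign $+$ and $(A_1,A_2)=(t_r,f_p)$ for the sign $-$. The endpoint degrees of these webs are the ensemble degrees listed above.

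**Lemma 5.1.** *In a triangle with corners $a,b,o$, these webs are nonzero and satisfy*
$$t_bt_a\doteq(ab)_1f_o+(ao)_1(bo)_1(ab)_2,\qquad f_bf_a\doteq(ab)_2\,t_o^2+(ao)_2(bo)_2(ab)_1^2.$$

*Proof.* View the triangle as a quadrilateral with bottom $ao$, top $bo$ and right side collapsed to $o$. Apply Lemma 3.2 with the same step on both sides.

The step $x_1\to x_2$ gives the first relation. The step $x_1\to x_3$ gives $t_o^2\doteq\langle y_2,y_2\rangle$, because $\langle x_3,x_3\rangle=0$ by (C1). With this, the step $y_1\to y_2$ gives the second relation. Applying $\dagger$ exchanges the roles of $a$ and $b$.

The last terms are nonzero by Theorem 2.2, so the left sides are nonzero by Lemma 3.2. ∎

**Proposition 5.2.** *A decorated triangulation with all signs $+$ gives a quantum seed.*

*Proof.* *Commutation.* Two webs of the cluster can be drawn without crossings, except for $A_1,A_2$ in the same triangle. Draw these with one crossing, where the edge of $t_p$ to $r$ enters the face enclosed by $f_r$. Both smoothings vanish by (C1) at $r$. So by (2.4) this crossing can be changed freely. Hence all pairs $q$-commute, with the exponent $\Pi$ of (2.5).

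*Compatibility.* The contributions $X_k^T$ of a triangle $T$ to the monomials $X_k$, for $k=1,\dots,8$, are
$$\frac{A_2A_3}{A_4A_5A_7},\quad\frac{A_4A_6A_7^2}{A_1^2A_8},\quad\frac{A_5A_4^{1/2}}{A_1},\quad\frac{A_1^2}{A_2A_3},\quad\frac{A_1}{A_3A_6^{1/2}},\quad\frac{A_5A_8}{A_2},\quad\frac{A_1A_8^{1/2}}{A_2},\quad\frac{A_2}{A_6A_7}.$$
Count degrees corner by corner. The first two have degree zero at every corner. If $k$ has weight $s$ and lies on a side, oriented counterclockwise around $T$, then $X_k^T$ has degree $-\alpha_s/2$ at the initial corner, $\alpha_s/2$ at the terminal corner, and zero at the third. Unless $j$ is a face vertex of $T$, these degrees determine $\Pi(X_k^T,A_j)$: draw the factors of $X_k^T$ inside $T$ and use (2.5).

Let $k$ be a face vertex of $T$. Then $\Pi(X_k,A_j)=0$ unless $j$ is also a face vertex of $T$. In that case only pairs of ends in a common corner matter. Counting these, the nonzero values of $\pi_{ij}=\Pi(A_i,A_j)$ with $j\le2$ are
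$$\pi_{21}=\pi_{61}=\pi_{72}=1,\qquad\pi_{12}=\pi_{41}=\pi_{52}=-1.$$
They give $\Pi(X_k,A_j)=2d_k\delta_{kj}$.

Now let $k$ have weight $s$ and lie on an interior edge $E$ between $T$ and $T'$. Suppose first that $j$ is not a face vertex of $T$ or $T'$. At each end of $E$, the corner clockwise from $E$ carries $\alpha_s/2$ and the other carries $-\alpha_s/2$. Their contributions cancel against any end not lying between them. Against the end of $E_t$ they add up to $(\alpha_s,\varpi_t)=s\delta_{st}$. The two ends of $E$ thus give $\Pi(X_k,A_j)=2d_k\delta_{kj}$.

Finally, let $l,j$ be the two face vertices of $T$ (or of $T'$), in either order. Expanding $\Pi(X_k,X_l)$ in each of its arguments gives
$$-2d_l\varepsilon_{kl}=2d_k\varepsilon_{lk}+\varepsilon_{lj}\Pi(X_k,A_j).$$
The first two terms are equal and $\varepsilon_{lj}\neq0$. Hence $\Pi(X_k,A_j)=0$.

*Independence.* Laurent monomials are nonzero homogeneous eigenvectors for conjugation by the $A_j$. So it suffices to show that a monomial $M$ of degree zero commuting with all $A_j$ is trivial.

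Since $M$ commutes with the $X_k$, it contains only boundary webs. Record its factor $E_1^aE_2^b$ by $\lambda_E=a\varpi_1+b\varpi_2$. Let the boundary intervals $E,E'$ meet at $p$. The degree at $p$ gives $\lambda_E+\lambda_{E'}=0$. For a triangle with corners $p,m,r$, the monomial $(pm)_s(pr)_s/(mr)_s$ has degree $2\varpi_s$ at $p$ and zero elsewhere. Commutation with it gives $(\lambda_E-\lambda_{E'},\varpi_s)=0$ for $s=1,2$. So every $\lambda_E$ is zero. ∎

**Theorem 5.3.** *All decorated triangulations give quantum seeds, and these are mutation-equivalent. For a quadrilateral in a triangulation, all sixteen webs $\langle x_i,x_j\rangle$ are variables of seeds in this class.*

*Proof.* We first note that powers of $q$ need not be tracked. Suppose a quantum seed consists of flat webs, and $A'$ is a flat web with $A_kA'\doteq P+N$ or $A'A_k\doteq P+N$. Then $A'=q^a[A_k^{-1}P]+q^b[A_k^{-1}N]$. The two monomials are independent, and they and $A'$ are fixed by $\dagger$. So $a=b=0$, and $A'$ is the mutated variable.

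*Decorations.* Lemma 5.1, with $o=r$ and with $o=p$, gives
$$A_1t_m\doteq A_2A_3+A_4A_5A_7,\qquad A_2f_m\doteq A_1^2A_8+A_4A_6A_7^2 .$$
These are the exchange relations of the moves (4.2).

*Flips.* Take a quadrilateral with bottom $E$ and top $E'$, and choose a chain on each. A *shuffle* is an ordering of the eight steps that respects the order in each chain.

Perform the steps in this order. At every moment we have pairs $(x,y)$ on $E$ and $(x',y')$ on $E'$, and hence two webs $\langle x,x'\rangle$ and $\langle y,y'\rangle$. Give them weights 1 and 2. They start as the arcs along the left side and end as the arcs along the right side. Six further webs occur in between.

A step of type $s$ with coefficient $c$ replaces the current weight $s$ web $u$ by a web $u'$ and keeps the other web $v$. Assign to it the form
$$\pm\frac1s\,\tau(u',u,cv^{s/2}),\qquad\text{where }\tau(a,b,n)=a\wedge b+b\wedge n+n\wedge a.\tag{5.1}$$
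The sign is $+$ on $E$ and $-$ on $E'$.

Suppose all steps on $E$ come first. They take place in the triangle with base $E$ and apex $m$ at the top left corner. For the chain $+$, the successive pairs of webs are
$$(A_3,A_4),\ (A_1,A_4),\ (A_1,A_2),\ (A_7,A_2),\ (A_7,A_8).$$
For the chain $-$, they are
$$(A_3,A_4),\ (A_3,A_2),\ (A_1,A_2),\ (A_1,A_8),\ (A_7,A_8).$$
Comparison with §4.2 shows that the form of $Q_\pm$ is the sum of the four terms (5.1) and $\pm\frac12E_2\wedge E_1$. After a half turn, the same applies to the steps on $E'$.

Thus this shuffle describes a decorated triangulation. Its form is the sum of the eight terms (5.1) and a remainder involving no variable inside the quadrilateral. The shuffle with all steps on $E'$ first describes a decorated triangulation with the other diagonal, and has the same remainder. To every shuffle, attach its webs, the webs outside the quadrilateral, and the sum of its eight terms and this remainder.

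Now interchange a step on $E$ with an immediately following step on $E'$.

*If their types differ*, the set of webs does not change. Let the step on $E$ replace $u$ by $u'$, and the step on $E'$ replace $v$ by $v'$. The form changes by
$$\tfrac12\,\frac u{u'}\wedge\frac{v'}v-\tfrac12\,\frac v{v'}\wedge\frac u{u'}=0.$$

*If both have type $s$*, the sequence of weight $s$ webs changes from $u,A_k,u''$ to $u,A',u''$. Put $n=cv^{s/2}$ and $n'=c'v^{s/2}$. Before and after the interchange, the two steps contribute $1/s$ times
$$A_k\wedge\frac{uu''}{nn'}+u\wedge n+u''\wedge n'\qquad\text{and}\qquad A'\wedge\frac{nn'}{uu''}+n'\wedge u+n\wedge u'',$$
respectively. No other term involves $A_k$. The monomials $P=uu''$ and $N=nn'=cc'v^s$ are coprime, even when opposite sides of the quadrilateral are the same edge. So the form changes exactly by (4.1). Lemma 3.2 gives $A'A_k\doteq P+N$. Hence this interchange is a mutation.

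Interchanges connect all shuffles of two given chains, and flips connect all triangulations. Starting from Proposition 5.2, we conclude that all these collections are quantum seeds in one mutation class. Finally, each $x_i$ occurs in some chain, so each $\langle x_i,x_j\rangle$ occurs in some shuffle. ∎

This mutation class defines $\mathscr A\subset\mathscr U\subset\mathcal F$.

### 5.2. Inclusion into the quantum cluster algebra

**Theorem 5.4.** *If $|\mathbb M|\geq2$, then $\mathscr T\subset\mathscr A$.*

*Proof.* Boundary webs are frozen variables. By Theorem 3.5, it suffices to treat a simple Wilson line along an arc $\gamma$ from $E$ to $E'$. Up to a unit, it is a web $\langle x_i,x_j\rangle$ in the quadrilateral obtained by thickening $E\cup\gamma\cup E'$.

If neither the left nor the right side is contractible, this quadrilateral belongs to a triangulation, and Theorem 5.3 applies.

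The two sides cannot both be contractible, since $\Sigma$ is not a biangle. If one is, we may assume after a half turn that it is the right side, and collapse it to get a triangle. There are three cases:

- For $i=1$, $j=1$ or $i=j=2$, the web is a side of the triangle, some $t_o$, or some $f_o$.
- For $\{i,j\}=\{2,3\}$, it is a product of two boundary webs, by (C2).
- For $i+j\geq6$, it is zero by (C1).

In each case it lies in $\mathscr A$. ∎

### 5.3. Inclusion into the quantum upper cluster algebra

**Theorem 5.5.** *For every $\Sigma$, we have $\mathscr T\subset\mathscr U$.*

*Proof.* By Theorem 5.4, we may assume that $\mathbb M=\{p\}$. Add a second special point $p^+$ on the boundary to get $\Sigma^+$. Then $\mathscr S_\Sigma$ is the part of $\mathscr S_{\Sigma^+}$ of degree zero at $p^+$. The boundary-parallel arc $E$ based at $p$ divides $\Sigma^+$ into a copy of $\Sigma$ and a triangle $T$. Let $E',E''$ be the other sides of $T$, and decorate $T$ with sign $+$.

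A decorated triangulation of $\Sigma$ now gives a seed for $\Sigma^+$ with six new variables, lying inside $T$ or on $E',E''$. No arrow joins them to an unfrozen vertex of $\Sigma$, and mutations at such vertices preserve this property. Hence *every* seed $\omega$ of $\Sigma$, together with these six variables, forms a seed $\omega^+$ of $\Sigma^+$.

Consider the following automorphisms of $\operatorname{Frac}\mathscr S_{\Sigma^+}$, for $s=1,2$:

- conjugation by $X_s^T$;
- the automorphism multiplying a diagram $G$ by $q^{(\varpi_s,\deg_{p^+}G)}$;
- conjugation by $E_s$.

They fix $\mathscr S_\Sigma$, and hence the variables of $\omega$. Indeed, $X_s^T$ has degree zero at each corner of $T$, and all ends of a web on $\Sigma$ lie between the two ends of $E$. So each Laurent monomial in $\omega^+$ is an eigenvector, with eigenvalues depending only on its factor $M$ in the new variables.

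Suppose $M$ is fixed by all of them. By compatibility, the first pair shows that $M$ contains no face variable. In the notation of Proposition 5.2, the second pair gives $\lambda_{E'}+\lambda_{E''}=0$, and the third gives $\lambda_{E'}-\lambda_{E''}=0$. So $M=1$.

Now let $x\in\mathscr T_\Sigma\subset\mathscr T_{\Sigma^+}$. By Theorem 5.4 and the Laurent phenomenon, $x$ is a Laurent polynomial in $\omega^+$ over $\mathbb Z_q$. Since $x$ is fixed by the automorphisms, so is each of its monomials. Therefore $x$ lies in the quantum torus of $\omega$. This holds for every $\omega$, so $x\in\mathscr U$. ∎

*Proof of Theorem 1.* The Ore property is Theorem 2.2, and the seeds are given by Theorem 5.3. Each seed generates $\mathcal F$ as a skew-field, because $\mathscr T$ spans $\mathscr S$ over $\mathcal R$ and lies in $\mathscr U$. Boundary webs are invertible in $\mathscr A$, so (1) and (2) follow from (2.6) and Theorems 5.4 and 5.5.

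It remains to prove (3). A mapping class $\phi$ induces an automorphism of $\mathcal F$. It carries the seed of a decorated triangulation to the seed of its image, variable by variable. This property defines the action of $\phi$ on $\mathscr A$ and $\mathscr U$, so the inclusions are equivariant.

The anti-involution $\dagger$ inverts $q^{1/2}$ and fixes the flat webs $A_i$. It therefore agrees with the bar-involution on the quantum torus.

The two gradings agree on the $A_i$. Let $x$ be homogeneous for the endpoint grading, and multiply it by a monomial that clears the denominators of its Laurent expansion. Comparing homogeneous parts in $\mathscr S$ shows that every monomial of $x$ has the degree of $x$. So $x$ is homogeneous of the same ensemble degree. ∎
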